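\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remm}{Remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\BB}{\mathscr B}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\Large Cardy's Formula with Arbitrary Defects\\ \large and in Infinitely Connected Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\footnotesize {\bf Abstract: }}For critical site percolation on the triangular lattice at spacing $\e$, Cardy's Formula is shown to survive the deletion, or any recoloring, of an arbitrary prescribed set of $O(\e^{-9/10})$ sites. It also holds in every domain obtained from a Jordan domain by removing a closed set of Hausdorff dimension at most $9/10$. At dimension one the limit need not even exist: we construct a domain with boundary of finite length for which the crossing probabilities of the canonical approximations do not converge.
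\end{quote}

\section{Introduction}

The purpose of this paper is to find out how much can be cut out of a domain before Cardy's Formula is lost. For site percolation on the triangular lattice the formula is Smirnov's theorem \cite{smirnov}. It was carried to general simply connected domains in \cite{bcl} (see also \cite{cn}, \cite{ks}) and was supplied with rates in \cite{bclrate}, \cite{mnw}, \cite{br}. Proofs for Voronoi percolation and for bond percolation on $\mathbb Z^2$ appear in the recent preprints \cite{oai1}, \cite{oai2}. In all of these statements the domain has no holes. Here we allow an arbitrary deterministic set $K$ of \emph{defects}: sites which are deleted, or whose colors are chosen by an adversary who has seen everything else. Nothing is assumed about the arrangement of $K$. Our results are as follows.

\begin{itemize}
\item There is an $\alpha>9/10$ such that, if $K$ is covered by disks of radii $r_j\geq\e$ with centers at distances $d_j$ from the boundary, then $K$ can alter the outcome of the crossing with probability at most $C\sum_j (r_j/d_j)^\alpha$. The constant is the same for all simply connected lattice domains (Theorem \ref{main}).
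\item Hence Cardy's Formula holds in the presence of any $O(\e^{-9/10})$ defects. It also holds in the domains $\Omega\setminus E$ with $\dim_H E\leq 9/10$, which may have uncountably many boundary components (Corollaries \ref{jordan} and \ref{general}).
\item There is a set $E$ of finite length in a square $\Omega$, with $\Omega\setminus E$ connected, for which the crossing probabilities have no limit (Theorem \ref{sieve}). So the convergence theorem for canonical approximations in \cite{bcl} becomes false when simple connectivity is dropped.
\end{itemize}

Let us place the exponent. If the sites of $K$ are merely resampled, or if $K$ is scattered at random, the relevant number is the four--arm exponent $5/4$ (\cite{kesten}, \cite{sw}; see also \cite{gps1}, \cite{ss}). For prescribed defects this is the wrong answer, because defects cooperate: $O(\e^{-1})$ of them make a wall. The question is that of the influence of a coalition, in the sense of \cite{bl}. The standard tools give the exponent $2/3$, since the lowest crossing visits a given interior site with probability $\e^{2/3+o(1)}$. Shorter crossings exist \cite{dhs}, but the shortest one has numerical dimension $1.13$ \cite{zydz}, so no crossing selected without regard to $K$ can be expected to give more than $0.87$. The closest earlier result on defects of arbitrary strength is Zhang's theorem \cite{zhang} that a line of enhanced bonds does not cause percolation at criticality.

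The method is as follows. The two colors will be called blue and yellow, and by monotonicity we may take the defects to be yellow. We explore the interface of the defective model, and at each moment evaluate the crossing probability as if there were no defects ahead. The loss incurred at a defect is at most the probability that two explorations, one defective and one fair, reach it without meeting. Nothing is known about the law of the first of these. However, all conditional crossing probabilities are supermartingales for it, and this says that its L\"owner driving function behaves like $\sqrt6$ times a Brownian motion plus an \emph{increasing} drift. We then bound the non--intersection probability for the worst possible increasing drift, which is a one--dimensional control problem.

Without drift, the differential operator which arises is the one used in \cite{lsw1} to compute the exponent $5/4$. The extraction of a driving function from an observable follows \cite{lsw2} and \cite{icm}. A monotone drift was proposed for near--critical interfaces in \cite{gps2}, and monotone supersolutions are the usual tool of singular control \cite{bsw}.

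\begin{remm}
We do not obtain the sharp exponent: our results confine it to $(9/10,1]$, and we expect that it equals one. We treat only site percolation on the triangular lattice.
\end{remm}

Throughout, $\D$ is the unit disk and $\omega(z,\cdot\,;U)$ is harmonic measure. The letters $c,C$ (when not marked points) denote positive constants. For the estimates of Koebe and Beurling we refer to \cite{lawler}, and for the RSW and BK inequalities to \cite{nolin}.

\section{Uniform Forms of Cardy's Formula}

We tile the plane by closed hexagons centered at $\e(\mathbb Z+e^{i\pi/3}\mathbb Z)$. A \emph{fair} coloring makes them blue or yellow independently with probability $1/2$. Except in statements about limits as $\e\to0$, we take $\e=1$. The set of hexagons which meet $\overline{B(z,r)}$ is denoted by $\BB(z,r)$.

\begin{defn}[Lattice Quads]
A \emph{lattice domain} $U$ is a connected and simply connected set which is the interior of a finite union of hexagons. It is a Jordan domain, and we identify it with its set of hexagons. A \emph{corner} is a boundary vertex which lies on exactly one hexagon of $U$; every boundary point is within six edges of a corner. A \emph{quad} $Q=(U;a,b,c,d)$ is a lattice domain with four corners in counterclockwise order, and $(a,b)$ is the counterclockwise arc from $a$ to $b$.

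A \emph{blue crossing} is a path of blue hexagons of $U$ from one with an edge on $(a,b)$ to one with an edge on $(c,d)$. A \emph{yellow crossing} similarly joins $(b,c)$ to $(d,a)$. Every coloring has a crossing of exactly one color. We write $C_\e(Q)$ for the probability of a blue crossing in the fair coloring.
\end{defn}

Two elementary facts will be used repeatedly. First, let $\Lambda\subset U$ be a connected set of hexagons with an edge on $\partial U$. Then each component of $U\setminus\Lambda$ is a lattice domain, bounded by one arc of $\partial\Lambda$ and at most one arc of $\partial U$. Second, by Beurling's estimate, if $B(z,\rho)\subset U$ and $\varphi:U\to\D$ is conformal with $\varphi(z)=0$, then
\begin{equation}\label{beurling}
\operatorname{diam}\varphi(h)\leq C\rho^{-1/2}\qquad\text{for every hexagon $h$ of $U$.}
\end{equation}

If a conformal map onto $\D$ sends $a,b,c,d$ to points with arguments $W<x_1<x_2<x_3<W+2\pi$, then Cardy's Formula is the number
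\begin{equation}\label{cardy}
C_0(Q)=G(W,x)=\frac{\int_W^{x_1}k(w)\,dw}{\int_{x_3-2\pi}^{x_1}k(w)\,dw},
\qquad k(w)=\prod_{i=1}^3\Big(\sin\frac{x_i-w}{2}\Big)^{-2/3}.
\end{equation}
Our input is Smirnov's theorem for general simply connected domains.

\begin{thm}[\cite{smirnov}, \cite{bcl}; in this form \cite{ks}, Theorem 1 and \S5]\label{input}
Let $\Omega$ be a bounded simply connected domain with four distinct marked prime ends. Let $Q_\e$ be uniformly bounded quads which converge to it in the Carath\'eodory sense, i.e., the normalized conformal maps from $\D$ converge locally uniformly and the pre--images of the marks converge. Then $C_\e(Q_\e)\to C_0(\Omega)$.
\end{thm}

\begin{lemma}\label{uniform}
For every $\eta>0$ there is a $\rho_0$ with the following property. If $Q$ is a quad with $B(z,\rho_0)\subset U$, and each of its sides has harmonic measure at least $\eta$ from $z$, then $|C_1(Q)-C_0(Q)|\leq\eta$.
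\end{lemma}
\begin{proof}
Let $\rho=\dist(z,\partial U)$. For quads with $U\subset B(z,M\rho)$, where $M$ is fixed, the error tends to zero uniformly as $\rho\to\infty$. Indeed, after rescaling by $1/\rho$, every sequence of such quads has a subsequence to which Theorem \ref{input} applies.

In general, let $U'$ be the component of $z$ among the hexagons of $U$ contained in $B(z,M\rho)$. By Beurling's estimate, $\partial U'\setminus\partial U$ has harmonic measure $O(M^{-1/2})$. For large $M$ we may therefore make $U'$ into a quad $Q'$ in which every edge of $\partial U'\cap\partial U$ keeps its side, and $C_0(Q')-C_0(Q)\to0$ as $M\to\infty$, uniformly in $Q$.

A crossing of $Q'$ separates $z$ from a side of harmonic measure at least $\eta/2$, so it meets $B(z,M_0\rho)$ for some $M_0=M_0(\eta)$. It is thus also a crossing of $Q$, unless a monochrome path runs from radius $M_0\rho$ to radius $M\rho/2$. By RSW the probability of such a path tends to zero as $M\to\infty$.
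\end{proof}

\begin{lemma}[Two Arms to a Short Arc]\label{twoarm}
Let $V\supset B(z,10r)$ be a lattice domain. Let $J\subset\partial V$ be an arc, divided by a corner $c$ into an initial part $J_-$ and a final part $J_+$. The fair probability that neighbors of $\BB(z,r)$ are joined in $V$ to $J_+$ by a blue path and to $J_-$ by a yellow path is at most
\[C\,\omega(z,J;V)+o(1),\]
where $o(1)\to0$ as $r\to\infty$, uniformly in $V$, $J$ and $c$.
\end{lemma}
\begin{proof}
Normalize $\varphi:V\to\D$ by $\varphi(z)=0$ and $\varphi(c)=1$. Fix $\eta>0$ and put $\vartheta=2\pi\omega(z,J;V)+\eta$. We may assume that $\vartheta\leq1/4$. By \eqref{beurling} there are corners $b,d$ with images $e^{-i\vartheta}+o(1)$ and $e^{i\vartheta}+o(1)$, and then $J\subset(b,d)$.

Delete the hexagons whose images meet $\{\operatorname{Re}w\leq1/2\}$. By Schwarz's lemma these include $\BB(z,r)$ and its neighbors. Let $V'$ be the remaining component at $c$, and let $(p,q)$ be its new boundary arc. By \eqref{beurling}, $\varphi(V')$ converges to $\Sigma=\D\cap\{\operatorname{Re}w>1/2\}$, and $\varphi(p),\varphi(q)$ converge to $e^{i\pi/3},e^{-i\pi/3}$. By Koebe's theorem, $V'$ contains a disk about $\varphi^{-1}(3/4)$ whose radius is at least a constant times $r$. So Lemma \ref{uniform} applies in $V'$.

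For $x\in\{p,q\}$ let $E_x$ be the event that a blue path in $V'$ joins $(c,d)$ to $(x,b)$. Then $E_q\subset E_p$. The blue arm implies $E_p$, and the yellow arm excludes $E_q$. Map $\Sigma$ to the half--plane so that the limits of $q,b,c,d,p$ go to $-1,-s,0,s,1$; here $s\leq C\vartheta$. Cardy's Formula gives
\[
\PP(E_p)-\PP(E_q)=\frac{\int_{|u|>1}|u(u^2-s^2)|^{-2/3}\,du}{\int_{|u|>s}|u(u^2-s^2)|^{-2/3}\,du}+o(1)\leq Cs+o(1).
\]
Since $\eta$ was arbitrary, the lemma follows.
\end{proof}

\section{Exploration Walks}

It is convenient to use a form of the Exploration Process which is a path of hexagons and can be aimed at any target (compare \cite{sheffield}).

\begin{defn}[Walks]\label{walk}
Let $U$ be a colored lattice domain, $a$ a corner and $o$ a hexagon of $U$. Put $U_0=U$ and $a_0=a$. Given $U_n$ and its corner $a_n$, let $h_n$ be the hexagon of $U_n$ at $a_n$. If $h_n=o$ we stop. Otherwise let $U_{n+1}$ be the component of $U_n\setminus h_n$ which contains $o$. Its boundary consists of an arc of $\partial U_n\setminus\{a_n\}$ and an arc $(a^-,a^+)$ on $\partial h_n$, whose endpoints are corners of $U_{n+1}$. We set
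\[a_{n+1}=a^-\ \text{ if $h_n$ is blue},\qquad a_{n+1}=a^+\ \text{ if $h_n$ is yellow}.\]
The self--avoiding path $h_0,h_1,\dots$ is the \emph{walk from $a$ aimed at $o$}. To aim at a point is to aim at a hexagon containing it. The walk is \emph{fair} if the coloring is fair. It is \emph{forced} if some deterministic set of hexagons is yellow and the coloring is fair elsewhere.
\end{defn}

\begin{lemma}[Locality]\label{locality}
Let $h_0,\dots,h_m$ be an initial segment of a walk from $a$ in $U$. Let $U'\subset U$ be a lattice domain containing these hexagons, and let $o'$ be connected to $h_m$ in $U'\setminus\{h_0,\dots,h_{m-1}\}$. Then, for the same coloring, the walk in $U'$ from $a$ aimed at $o'$ also begins with $h_0,\dots,h_m$.
\end{lemma}
\begin{proof}
Suppose the walks agree up to $h_n$, with $n<m$. The hexagons $h_{n+1},\dots,h_m$ are connected to $o'$ in $U'\setminus\{h_0,\dots,h_n\}$, so they lie in $U'_{n+1}$. It follows that $U'_{n+1}\subset U_{n+1}$. The arc of $\partial U'_{n+1}$ on $h_n$ is thus a subarc of that of $\partial U_{n+1}$, and it contains the end edge $h_n\cap h_{n+1}$. So both rules select $h_{n+1}$.
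\end{proof}

We say that $h_n$ is \emph{blue--tied} to an arc if it has an edge on the arc, or is adjacent to a blue path among $h_0,\dots,h_{n-1}$ which has such an edge. The term \emph{yellow--tied} is defined similarly.

\begin{lemma}\label{tied}
Consider a walk from $a$ in $U$.

(I) If it is aimed at a corner $c\neq a$, then every $h_n$ is blue--tied to $(a,c)$ and yellow--tied to $(c,a)$.

(II) If moreover $Q=(U;a,b,c,d)$ is a quad and $h_0,\dots,h_{n-1}$ contain no crossing of $Q$, then $h_n$ is blue--tied to $(a,b)$ and yellow--tied to $(d,a)$. In particular, the complete walk contains a crossing.

(III) For any target, suppose that $h_0,\dots,h_{n-1}$ do not touch the arc $(b,d)$ of $Q$ and that this arc lies in $\partial U_n$. Then $Q$ and $(U_n;a_n,b,c,d)$ are crossed by the same color.
\end{lemma}
\begin{proof}
(I) By induction, every edge of the arc $(a_n,c)$ of $\partial U_n$ lies on the arc $(a,c)$ of $\partial U$ or on a blue $h_k$ with $k<n$. The first edge of this arc belongs to $h_n$. The yellow statement is symmetric.

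(II) By induction and symmetry, it is enough to show that this first edge does not lie on $(b,c)$. If it did, then $n\geq1$ and $h_{n-1}$ would be yellow. The vertex $a_n$ lies on two hexagons of $U$, so $a_n\neq b$. Hence the preceding edge of $\partial U$, which belongs to $h_{n-1}$, would lie on $(b,c)$ as well. Since $h_{n-1}$ is yellow--tied to $(d,a)$, there would be a yellow crossing. For the last assertion, note that the hexagon at $c$ has edges on both $(b,c)$ and $(c,d)$.

(III) It is enough to take $n=1$. The hexagon $h_0$ has edges on both $(a,b)$ and $(d,a)$, and its arc is assigned to the side of its own color. So a crossing of the new quad, of either color, extends to a crossing of $Q$.
\end{proof}

\section{Forced Walks and Harmonic Measure}

This section contains the principal estimate. We first construct the test function. For $0<\theta<2\pi$ put
\[
\mathcal V(\theta)=\frac1{2\sin^2(\theta/2)},\qquad
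\mathcal L_\alpha f=3f''+\cot(\theta/2)\,f'+(\alpha-\mathcal V)f .
\]
For a fair walk one would use $\mathcal L_{5/4}\sin(\theta/2)=0$. For a forced walk we need a function which is \emph{increasing}.

\begin{lemma}[A Monotone Supersolution]\label{super}
There are $\alpha_1\in(9/10,1)$ and a smooth function $f$ on a neighborhood of $[0,2\pi]$, with $f>0$ and $f'>0$, such that $\mathcal L_{\alpha_1}f<0$ on $(0,2\pi)$.
\end{lemma}
\begin{proof}
1. Let $1/2<\alpha<5/4$ and $y=\sin^2(\theta/4)$. The substitution $F=\sin(\theta/2)\,g(y)$ turns $\mathcal L_\alpha F=0$ into the hypergeometric equation
\[
y(1-y)g''+\tfrac{11}6(1-2y)g'-\tfrac{5-4\alpha}3\,g=0 .
\]
Take the solution which is analytic at $0$ with $g(0)=1$. Its Taylor coefficients are positive, so $F>0$ on $(0,2\pi)$, and $F$ is smooth at $\theta=0$. We have
\[
3\big(\sin^{2/3}(\theta/2)\,F'\big)'=\sin^{2/3}(\theta/2)\,(\mathcal V-\alpha)F .
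\]
Let $\theta_*\in(\pi,2\pi)$ solve $\mathcal V=\alpha$. The function $\sin^{2/3}(\theta/2)F'$ starts from zero, increases up to $2\pi-\theta_*$, decreases up to $\theta_*$, and then increases. Hence $F'>0$ everywhere provided that $F'(\theta_*)>0$. In that case the same identity gives $F'\geq c/(2\pi-\theta)$ near $2\pi$, so that $F\to\infty$ there.

2. We check that $F'(\theta_*)>0$ when $\alpha=9/10$. Here $\theta_*$ corresponds to $y=5/6$. Euler's transformation gives
\[
F=2y^{1/2}(1-y)^{-1/3}\sum_{n\geq0}b_ny^n,\qquad b_0=1,\qquad
b_{n+1}=\frac{n^2+n-\frac{191}{180}}{(n+1)(n+\frac{11}6)}\,b_n .
\]
All $b_n$ with $n\geq1$ are negative. Thus $F'(\theta_*)$ has the sign of
\[
\tfrac{13}6-\sum_{n\geq1}s_n,\qquad s_n=\big(n+\tfrac{13}6\big)\,|b_n|\,\big(\tfrac56\big)^n .
\]
The rational numbers $s_1,\dots,s_{10}$ are bounded above by
\[
1.5274,\ \ .2775,\ \ .1232,\ \ .0694,\ \ .0436,\ \ .0293,\ \ .0205,\ \ .0147,\ \ .0108,\ \ .0081,
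\]
which add up to $2.1245$. Moreover
\[
\frac{s_{n+1}}{s_n}\leq\frac56\cdot\frac{n(n+\frac{19}6)}{(n+\frac{13}6)(n+\frac{11}6)}\leq\frac56 ,
\]
so the remaining terms add up to at most $5s_{10}\leq.0405$. The total is at most $2.1650<13/6$.

3. By continuity, $F'(\theta_*)>0$ also for some $\alpha_0\in(9/10,1)$. From now on $F$ and $\theta_*$ refer to $\alpha_0$. Let $\chi$ be smooth, concave and nondecreasing, equal to the identity up to $F(\theta_*)$, and eventually constant. Then $\chi(F)$ is constant near $2\pi$, and
\[
\mathcal L_{\alpha_0}\chi(F)=3\chi''(F)F'^2+(\mathcal V-\alpha_0)\big(F\chi'(F)-\chi(F)\big)\leq0 .
\]
Fix $\alpha_1\in(9/10,\alpha_0)$, so that $\mathcal L_{\alpha_1}\chi(F)<0$ on $(0,2\pi)$. Since $\mathcal L_{\alpha_1}(1+\theta)$ is negative near both endpoints, $f=\chi(F)+\kappa(1+\theta)$ has all the required properties for small $\kappa>0$.
\end{proof}

For a walk aimed at $z$, let $\sigma(r)$ be the first $n$ with $h_n\in\BB(z,r)$.

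\begin{prop}\label{harm}
There are constants $C$ and $r_0$ such that, whenever $r_0\leq r<d$ and $B(z,d)\subset U$, every forced walk in $U$ aimed at $z$ satisfies
\[
\EE\,\omega\big(z,\partial U;U_{\sigma(r)}\big)\leq C(r/d)^{\alpha_1}.
\]
\end{prop}
\begin{proof}
We begin by fixing constants. We restrict $f$ to a compact interval which contains $[0,2\pi]$ in its interior, and choose positive $\Lambda,A,B$ so that on this interval
\[
\Lambda f'\geq\tfrac12|f''|+1,\qquad 3f''+(\alpha_1-A)f\leq-1,\qquad f'/f\leq B .
\]
Next we choose a small $\theta_0>0$ with $3B\theta_0+5A\theta_0^2\leq1/2$ and $\cot(\theta_0/2)\geq6\Lambda+1$. Implied constants may depend on these choices. Then we choose a small $\eta\ll\theta_0$, and finally a large $r_0$ depending on $\eta$. Only domains $U_n$ containing $B(z,r_0)$ will be considered. We write $\delta=Cr_0^{-1/2}$, so that $\delta\ll\eta$. The argument has four parts.

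\medskip
1. \emph{One step.} Let $\varphi_n:U_n\to\D$ be conformal with $\varphi_n(z)=0$ and $\varphi_n'(z)>0$. Put
\[
t_n=\log\big(\varphi_n'(z)/\varphi_0'(z)\big),\qquad \tau_n=t_{n+1}-t_n,\qquad e^{iW_n}=\varphi_n(a_n).
\]
By \eqref{beurling}, the set $\D\setminus\varphi_n(U_{n+1})$ lies within $O(r_0^{-1/2})$ of $e^{iW_n}$. By the standard estimate for small hulls, $\psi=\varphi_n\circ\varphi_{n+1}^{-1}$ is uniformly within $O(r_0^{-1/2})$ of the identity. So $\tau_n\leq\delta^2$, and we can choose the real numbers $W_n$ with $|W_{n+1}-W_n|\leq\delta$. The Schwarz integral formula gives
\[
\log\frac{\psi(w)}w=-\int\frac{e^{is}+w}{e^{is}-w}\,\mu_n(ds),\qquad
\mu_n(ds)=-\log|\psi(e^{is})|\,\frac{ds}{2\pi}.
\]
The measure $\mu_n$ is positive, has mass $\tau_n$, and is supported within $\delta$ of $W_n$.

For $x\in\partial U_n\setminus\{a_n\}$ write $\varphi_n(x)=e^{iX_n}$, with $\theta_n=X_n-W_n\in(0,2\pi)$. We say that $x$ \emph{survives} the step if it is an interior point of the arc $\partial U_n\cap\partial U_{n+1}$. This certainly happens if $\delta<\theta_n<2\pi-\delta$. For a surviving point, the formula above reads
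\begin{equation}\label{step}
X_{n+1}-X_n=u_n:=\int\cot\frac{X_{n+1}-s}2\,\mu_n(ds),\qquad
\frac{dX_{n+1}}{dX_n}=\frac1{1+v_n},
\end{equation}
where $v_n=\int\mathcal V(X_{n+1}-s)\,\mu_n(ds)$. Also $|u_n|\leq\delta$.

For $x\in\partial U\setminus\{a\}$, let $D_n(x)=dX_n/dX_0$ if $x$ has survived the first $n$ steps, and let $D_n(x)=0$ otherwise. Then
\begin{equation}\label{integral}
\omega(z,\partial U;U_n)=\int D_n(x)\,\omega(z,dx;U).
\end{equation}

We group the steps into \emph{blocks}. A block which starts at time $m$ ends at the first time $n$ for which $\Delta W=W_n-W_m$ and $\Delta t=t_n-t_m$ satisfy $(\Delta W)^2+\Delta t\geq\eta^2$. Thus $|\Delta W|\leq2\eta$ and $\Delta t\leq2\eta^2$, and the measures $\mu_k$ of the block are supported within $2\eta$ of $W_m$. If $\theta_m\in[\theta_0/2,2\pi-\theta_0/2]$, then $x$ survives the block, and summing \eqref{step} gives
\begin{equation}\label{block}
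X_n-X_m=\cot(\theta_m/2)\,\Delta t+O(\eta^3),\qquad
\frac{dX_n}{dX_m}=1-\mathcal V(\theta_m)\,\Delta t+O(\eta^3).
\end{equation}

\medskip
2. \emph{The drift is increasing.} Condition on the walk up to the start $m$ of a block, and put
\[
\mathsf p=\EE\,\Delta W,\qquad \mathsf q=\EE\big[(\Delta W)^2-6\Delta t\big],\qquad \mathsf t=\EE\,\Delta t .
\]
By the definition of a block, $|\mathsf q|+7\mathsf t\geq\eta^2$. We claim that
\begin{equation}\label{drift}
\mathsf p\geq\Lambda|\mathsf q|-O(\eta^3).
\end{equation}
Choose corners $b,c,d$ of $U_m$ whose angles $\theta_m$ are, up to $O(\delta)$, either $(\theta_0,\pi/2,3\pi/2)$ or $(\pi/2,3\pi/2,2\pi-\theta_0)$. The arc $(b,d)$ survives the block. By Lemma \ref{tied}(III), the number $C_1(U_k;a_k,b,c,d)$ is the average of its two possible values at time $k+1$, and the value for a yellow $h_k$ is the smaller one. For a forced walk it is therefore a supermartingale. By Lemma \ref{uniform} it differs from \eqref{cardy} by at most $\eta^3$. So the increment $\Delta G$ of \eqref{cardy} over the block satisfies $\EE\,\Delta G\leq2\eta^3$.

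Put $S=\sum_i\cot\frac{x_i-W}2$. Then
\[
G_W<0,\qquad 3G_{WW}=S\,G_W,\qquad \sum_i\cot\frac{x_i-W}2\;G_{x_i}=-S\,G_W .
\]
The first two relations are immediate from \eqref{cardy}. The third holds for every smooth function of the cross--ratio, as one checks on its logarithm. With \eqref{block}, Taylor's formula now yields
\[
\Delta G=G_W\Big[\Delta W+\frac S6\big((\Delta W)^2-6\Delta t\big)\Big]+O(\eta^3).
\]
Hence $\mathsf p+S\mathsf q/6\geq-O(\eta^3)$. Our two choices of marks give $S\geq6\Lambda$ and $S\leq-6\Lambda$ respectively, and \eqref{drift} follows.

\medskip
3. \emph{A supermartingale.} We show that for each $x\in\partial U\setminus\{a\}$,
\[M_n=e^{\alpha_1t_n}D_n\,f(\theta_n)\]
is a supermartingale along the ends of the blocks. Suppose that $x$ has survived up to time $m$. We claim that, with $f,f',f''$ evaluated at $\theta_m$,
\begin{equation}\label{taylor}
\frac{M_n}{e^{\alpha_1t_m}D_m}\leq f-f'\Delta W+\tfrac12f''\big((\Delta W)^2-6\Delta t\big)-c\,\Delta t+O(\eta^3).
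\end{equation}
If $\theta_m\in[\theta_0,2\pi-\theta_0]$, this follows from \eqref{block}: the last coefficient of $\Delta t$ is $\mathcal L_{\alpha_1}f(\theta_m)$, which is at most $-c$ by Lemma \ref{super}.

Otherwise, as long as $x$ survives, $X_k$ stays within $2\theta_0$ of $W_m$ modulo $2\pi$. Indeed its jumps are at most $\delta$, and its total motion while at distance more than $\theta_0$ is $O(\eta^2)$. Comparing the integrands in \eqref{step} gives $|u_k|\leq3\theta_0v_k$ and $\tau_k\leq5\theta_0^2v_k$. Since also $|u_k|,\tau_k\leq\delta$, we obtain
\[
B|u_k|+A\tau_k\leq\tfrac12\min(v_k,1)\leq\log(1+v_k).
\]
Now $f(\theta_n)\leq f(\theta_m-\Delta W)\exp(B\sum|u_k|)$, and therefore
\[
\frac{M_n}{e^{\alpha_1t_m}D_m}\leq e^{(\alpha_1-A)\Delta t}f(\theta_m-\Delta W).
\]
This is trivially true also when $x$ does not survive. Expanding the right side and using the choice of $A$ proves \eqref{taylor}.

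Take expectations in \eqref{taylor}. Since $f'>0$, \eqref{drift} and the choice of $\Lambda$ bound the result by
\[
f-|\mathsf q|-c\,\mathsf t+O(\eta^3)\leq f-c'\eta^2+O(\eta^3).
\]
This is at most $f$ when $\eta$ is small.

\medskip
4. \emph{Conclusion.} We may assume that $d>10r$. Let $N$ be the first end of a block at which $\dist(z,\partial U_N)\leq10r$. By Koebe's theorem this distance falls by at most a factor $5$ during a block. So $N\leq\sigma(r)$, and all the domains used contain $B(z,r_0)$. Koebe's theorem also gives $e^{t_N}\geq d/(40r)$. Since $f$ is bounded above and below, $\EE M_N\leq M_0$ implies $\EE D_N(x)\leq C(r/d)^{\alpha_1}$. As $D_n$ decreases in $n$, the proposition follows from \eqref{integral}.
\end{proof}

\section{Verification of Cardy's Formula with Defects}

For a walk aimed at $z$ write $\gamma^r=\{h_n:n<\sigma(r)\}$. Let $\gamma$ be a forced walk and $\tilde\gamma$ a fair walk in the same lattice domain $U$. Both are aimed at $z$, and their colorings are independent. For $r<d$ define
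\[
q(r,d)=\sup\PP\big(\gamma^r\cap\tilde\gamma^r=\emptyset\big).
\]
Here the intersection is that of sets of hexagons. The supremum is over $z$, over $U\supset B(z,d)$, over the two starting corners, and over the forced set.

\begin{prop}[Non--intersection]\label{nonint}
For every $\alpha<\alpha_1$ there is a $C$ such that $q(r,d)\leq C(r/d)^\alpha$ for $1\leq r<d$.
\end{prop}
\begin{proof}
We first show that, for $r<\rho<d$,
\begin{equation}\label{submult}
q(r,d)\leq q(\rho,d)\,q(r,\rho).
\end{equation}
Condition on $\gamma^\rho$, $\tilde\gamma^\rho$ and their colors, and suppose that they are disjoint. The component $U'$ of $z$ in $U\setminus(\gamma^\rho\cup\tilde\gamma^\rho)$ is a lattice domain containing $\BB(z,\rho)$. The current corners of the two walks are corners of $U'$, and neither coloring has been examined in $U'$. If $\gamma^r\cap\tilde\gamma^r=\emptyset$, then both continuations stay in $U'$ until they reach $\BB(z,r)$. By Lemma \ref{locality} they are, until then, the walks of $U'$ aimed at $z$. This proves \eqref{submult}.

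Next let $d=Lr$ with $L>20$, and let $a$ and $c$ be the starting corners of $\gamma$ and $\tilde\gamma$. Suppose that $\gamma^r\cap\tilde\gamma^r=\emptyset$. Then $\BB(z,r)\cup\gamma^r$ connects the first hexagon of $\tilde\gamma$ in $\BB(z,r)$ to $a$, avoiding $\tilde\gamma^r$. By Lemma \ref{locality}, up to that hexagon $\tilde\gamma$ is also the walk aimed at $a$. By Lemma \ref{tied}(I), $\tilde\gamma^r$ contains a blue path to $(c,a)$ and a yellow path to $(a,c)$, both starting next to $\BB(z,r)$.

These paths lie in the domain $V=U_{\sigma(10r)}$ of the forced walk. They end on the arc $J=\partial V\cap\partial U$, after and before $c$ respectively. Condition on $V$, apply Lemma \ref{twoarm}, and then apply Proposition \ref{harm}. This gives
\[
q(r,Lr)\leq C_*L^{-\alpha_1}+o(1)\qquad(r\to\infty),
\]
with $C_*$ independent of $L$. Fix $L$ with $2C_*L^{-\alpha_1}\leq L^{-\alpha}$. Then $q(r,Lr)\leq L^{-\alpha}$ for all large $r$, and iteration of \eqref{submult} finishes the proof.
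\end{proof}

From now on we fix $\alpha\in(9/10,\alpha_1)$. A set $K$ of hexagons is \emph{pivotal} for a colored quad if there is a blue crossing when all of $K$ is recolored blue, and none when all of $K$ is recolored yellow. If $K$ is not pivotal, then no recoloring of $K$ changes the color of the crossing. We can now prove the main result.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $Q=(U;a,b,c,d)$ be any quad at spacing $\e$, and let $K\subset\bigcup_j\BB(z_j,r_j)$ with $r_j\geq\e$. Then, for the fair coloring,
\[
\PP(K\text{ is pivotal for }Q)\leq C\sum_j\Big(\frac{r_j}{d_j}\Big)^\alpha,\qquad d_j=\dist(z_j,\partial U).
\]
\end{thm}
\begin{proof}
Take $\e=1$. We may assume that $d_j\geq10r_j$ for all $j$, since otherwise the bound is trivial. We may then discard the disks with $z_j\notin U$. Put $H_j=\BB(z_j,r_j)$ and $H=\bigcup_jH_j$. By monotonicity and color symmetry, it is enough to show that making $H$ yellow lowers the probability of a blue crossing by at most $\sum_jq(r_j,d_j)$. Proposition \ref{nonint} then gives the theorem.

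\medskip
1. Run the walk $\gamma$ from $a$ aimed at $c$, with $H$ forced yellow, until it contains a crossing. Along the way we declare certain hexagons \emph{settled}. When the walk arrives at $h_n$, there are three cases.
\begin{itemize}
\item If $h_n\notin H$, we sample its color and settle it.
\item If $h_n$ is already settled, we do nothing.
\item Otherwise we take the least $j$ with $h_n\in H_j$ and \emph{activate} $H_j$: all of it is settled as yellow.
\end{itemize}
Each $H_j$ is activated at most once. By Lemma \ref{tied}(II) and the connectedness of the $H_j$, the following holds at all times:
\begin{quote}
$(*)$ Every settled blue hexagon is joined to $(a,b)$ by a settled blue path, and every settled yellow hexagon is joined to $(d,a)$ by a settled yellow path.
\end{quote}
Let $Y$ be the probability of a blue crossing when the settled hexagons keep their colors and \emph{all} others are fair. Initially $Y=C_1(Q)$. At the end, $Y$ is the indicator of a blue crossing with $H$ yellow. Steps of the first two kinds do not change the mean of $Y$. So it remains to bound the expected decrease of $Y$ at the activation of $H_j$ by $q(r_j,d_j)$.

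\medskip
2. Let $\Xi$ be the settled set just before this activation, and color $U\setminus\Xi$ using an independent fair coloring of $U$. The decrease of $Y$ is the conditional probability that there is a blue crossing which is destroyed by making $H_j$ yellow. On this event, every crossing of either color must use $H_j\setminus\Xi$.

Let $\tilde\gamma$ be the walk from $c$ aimed at $a$ for the independent coloring, and let $\tilde h$ be its first hexagon in $\Xi\cup H_j$. It exists because this set contains the hexagon at $a$. On the above event, the part of $\tilde\gamma$ before $\tilde h$ contains no crossing. By Lemma \ref{tied}(II), $\tilde h$ is blue--tied to $(c,d)$ and yellow--tied to $(b,c)$. If $\tilde h$ were in $\Xi$, then $(*)$ would give a crossing of its color which avoids $H_j\setminus\Xi$. Hence $\tilde\gamma$ reaches $H_j$ without meeting $\Xi$, and $\Xi$ contains the past of $\gamma$.

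The expected decrease is therefore at most the probability that $\gamma$ and $\tilde\gamma$ both reach $H_j$, with disjoint initial segments. By Lemma \ref{locality}, these are also the initial segments of the walks aimed at $z_j$. So this probability is at most $q(r_j,d_j)$.
\end{proof}

In what follows $\Omega$ is a bounded domain with four marked prime ends, and $Q_\e$ is an approximation to it. For a closed set $E$, let $C_\e(\Omega\setminus E)$ be the probability that $Q_\e$ has a blue crossing none of whose hexagons meets $E$. If $Q_\e$ is the canonical approximation of \cite{bcl}, made of the tiles contained in $\Omega$, this is the crossing probability for the canonical approximation to $\Omega\setminus E$.

\begin{cor}\label{jordan}
Let $\Omega$ be a Jordan domain, and let the four sides of $Q_\e$ converge to those of $\Omega$ in the sup--norm. Let $K_\e$ be either

(i) any deterministic set of $O(\e^{-9/10})$ hexagons, or

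(ii) the set of hexagons meeting a compact set $E\subset\mathbb C$ with $\dim_HE\leq9/10$.

\noindent Then $\PP(K_\e\text{ is pivotal for }Q_\e)\to0$. Consequently the probability of a blue crossing tends to $C_0(\Omega)$ however $K_\e$ is recolored, even as a function of the whole configuration. In case (ii), $C_\e(\Omega\setminus E)\to C_0(\Omega)$.
\end{cor}
\begin{proof}
In both cases $K_\e$ has a cover as in Theorem \ref{main} with $\sum_jr_j^\alpha\to0$. Only the defects near the boundary need attention.

Take the conformal map from a rectangle $[0,m]\times[0,1]$ to $\overline\Omega$ which sends the vertical sides to $(a,b)$ and $(c,d)$. Extend it to a homeomorphism $\Psi$ of the plane. Let $P$ be a marked polygon whose sides are very close to those of $\Psi([-s,m+s]\times[s,1-s])$. By Rad\'o's theorem \cite{pommerenke}, we can make $C_0(P)$ as close to $C_0(\Omega)$ as we like by taking $s$ small. Let $P_\e$ approximate $P$ within $O(\e)$. There is a $v_0>0$ such that, for all small $\e$ and all lattice vectors $|v|\leq v_0$, every blue crossing of $P_\e+v$ contains a blue crossing of $Q_\e$.

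Since $\alpha<1$, the average over these $v$ of
\[\min\big\{1,\big(r_j/\dist(z_j,\partial P_\e+v)\big)^\alpha\big\}\]
is at most $C(P,v_0)\,r_j^\alpha$. By Theorem \ref{main}, there is a $v=v(\e)$ for which $K_\e$ is pivotal for $P_\e+v$ with probability $o(1)$. So, with $K_\e$ yellow, $Q_\e$ has a blue crossing with probability at least $C_0(P)-o(1)$, and hence at least $C_0(\Omega)-o(1)$. In the same way, with $K_\e$ blue this probability is at most $C_0(\Omega)+o(1)$. The difference of these two probabilities is the probability that $K_\e$ is pivotal.
\end{proof}

\begin{cor}\label{general}
Let $\Omega$ and $Q_\e$ be as in Theorem \ref{input}, and let $E\subset\Omega$ be compact with $\dim_HE\leq9/10$. Then $C_\e(\Omega\setminus E)\to C_0(\Omega)$.
\end{cor}
\begin{proof}
Here the $d_j$ can be taken bounded below, so Theorems \ref{input} and \ref{main} apply directly.
\end{proof}

\section{A Domain Without a Limit}

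Finally we show that at dimension one the limit need not exist. The example is a wall pierced by many small tubes, like the Neumann sieve of homogenization theory \cite{damlamian}. The point is that a tube one hexagon wide is exponentially easier to cross than Cardy's Formula predicts.

We use standard estimates on half--annuli with radii $r<s$, where $r$ is at least a fixed multiple of the spacing (\cite{sw}, Theorem 3; \cite{nolin}). The probability of one blue radial crossing is quasi--multiplicative and equals $(r/s)^{1/3+o(1)}$. The probability of two disjoint blue radial crossings is at most $C(r/s)^{0.9}$.

\begin{thm}\label{sieve}
Let $\Omega=(-1,1)^2$, with its canonical approximation and with blue crossings running from left to right. There is a $c_0>0$ such that for every $\eta>0$ there is a compact set $E$ of finite length, with $\Omega\setminus E$ connected, for which
\[
\liminf_{\e\to0}C_\e(\Omega\setminus E)\leq\eta,\qquad\limsup_{\e\to0}C_\e(\Omega\setminus E)\geq c_0 .
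\]
\end{thm}
\begin{proof}
1. \emph{Construction.} Let $n_1<n_2<\cdots$ be integers, with $n_1$ large and with very rapid growth. No constant below depends on them. Put
\[\ell_k=2\lfloor(\log n_k)/18\rfloor,\qquad r_k=\ell_k/n_k .\]
Let $Y_k$ consist of the multiples of $\sqrt3\lfloor n_k^{1/4}\rfloor/n_k$ in $[-1/2,1/2]$ which are at distance at least $10r_j$ from $Y_j$ for all $j<k$. Since $\sum_jn_j^{3/4}r_j$ is small, $|Y_k|\asymp n_k^{3/4}$. A \emph{tube of generation $k$} is a rectangle
\[(-r_k/2,\,r_k/2)\times(y-0.6/n_k,\,y+0.6/n_k),\qquad y\in Y_k,\]
and its \emph{gap} is its intersection with the vertical axis. Let $E$ consist of $\{0\}\times[-1,1]$ with all gaps removed, together with the closed horizontal sides of all tubes. Then $E$ is compact and has finite length, and $\Omega\setminus E$ is connected.

\medskip
2. \emph{Spacings at which the wall is shut.} Having chosen $n_1,\dots,n_k$, we take a very small spacing $\e_k'$. We then take $n_{k+1}$ so large that no path at this spacing can use a gap of a later generation. By Cardy's Formula for rectangles, if $\e_k'$ is small enough, one half of a tube of generation $j\leq k$ is crossed lengthwise with probability at most
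\[C\exp\Big(-\frac\pi3\cdot\frac{\ell_j}{2.4}\Big)\leq Cn_j^{-0.048}.\]
Put $w_j=n_j^{-0.096}r_j^{0.66}$, and write $w(T)=w_j$ for a tube $T$ of generation $j$.

Take a self--avoiding blue crossing which avoids $E$. Let $T_1$ be the tube in whose gap it first meets the axis. Given $T_i$, let $T_{i+1}$ be the tube in whose gap it next meets the axis after its last visit to the gap of $T_i$. We obtain distinct tubes $T_1,\dots,T_m$. We also obtain disjoint pieces of the crossing, each contained in one of the two half--planes, which run from the left side to $T_1$, from $T_i$ to $T_{i+1}$, and from $T_m$ to the right side.

Let $s_i$ be the distance between the centers of $T_i$ and $T_{i+1}$. At each of its ends, the piece between them crosses half of a tube, say of generation $j$, and also a half--annulus with radii $r_j$ and $s_i/3$. The same holds at the tube ends of the first and last pieces, with $1$ in place of $s_i$. By the BK inequality, a given sequence of tubes arises with probability at most
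\[
C^m\prod_{i=1}^mw(T_i)\prod_{i=1}^{m-1}s_i^{-0.66}.
\]
The points of $Y_j$ are at least $n_j^{-3/4}$ apart. So both $\sum_{T_1}w(T_1)$ and, for each fixed $T_i$, the sum $\sum_{T_{i+1}}w(T_{i+1})s_i^{-0.66}$ are at most
\[
\kappa=C\sum_j\big(n_j^{-0.096}+n_j^{3/4}w_j\big)\leq C\sum_jn_j^{-0.006}\log n_j .
\]
Hence $C_{\e_k'}(\Omega\setminus E)\leq\sum_{m\geq1}(C\kappa)^m\leq\eta$ if $n_1$ is large.

\medskip
3. \emph{Spacings at which the wall leaks.} Let $n=n_k$ and $\e=1/n$. Each $y\in Y_k$ is the height of a row of hexagons. These have half--height $\e/\sqrt3<0.6\,\e$, so the row passes through the tube without meeting $E$.

Let $A_y$ be the following event. The hexagons of this row with abscissae $i\e$, $|i|\leq\ell_k/2+2$, are blue; and the two ends of this segment are joined to the left and right sides by blue paths of hexagons with abscissae $|x|\geq(\ell_k/2+3)\e$. We ignore $E$ for the moment. Let $\pi(n)$ be the half--plane one--arm probability from radius $\e$ to radius $1$. By RSW, $\PP(A_y)\asymp\beta:=2^{-\ell_k}\pi(n)^2$. So $Z=\sum_{y\in Y_k}\mathbf 1_{A_y}$ satisfies
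\[
\EE Z\geq n^{\frac34-\frac{\log2}9-\frac23-o(1)}\longrightarrow\infty .
\]
Quasi--multiplicativity gives $\PP(A_y\cap A_{y'})\leq C\beta^2|y-y'|^{-0.8}$ for $y\neq y'$. Therefore $\EE Z^2\leq C(\EE Z)^2$ for large $k$.

Let $Z'\leq Z$ count those $y$ for which the two paths can be chosen to avoid $E$. The only possible obstacles are the sides of tubes of generations $j<k$. Suppose that one of the paths, taken self--avoiding, meets such a tube, whose center is at distance $s\geq10r_j$ from $(0,y)$. Then the path supplies, in disjoint regions,
\begin{itemize}
\item an arm from its starting point to distance $s/4$;
\item two disjoint arms about the tube, from radius $r_j$ to radius $s/4$;
\item an arm from distance $2s$ to distance $1/2$, if $s<1/4$.
\end{itemize}
The probability that $A_y$ occurs in this way is thus at most $C\beta(r_j/s)^{0.9}$. Summing over $y$ and over the tubes,
\[
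\EE(Z-Z')\leq C\,\EE Z\,\sum_{j<k}n_j^{3/4}r_j^{0.9}\leq\tfrac12\,\EE Z
\]
if $n_1$ is large. Consequently, for all large $k$,
\[
C_{1/n_k}(\Omega\setminus E)\geq\PP(Z'>0)\geq\frac{(\EE Z')^2}{\EE Z^2}\geq c_0 .\qedhere
\]
\end{proof}

\begin{remark}
A wall shows that no exponent above $1$ is possible in Theorem \ref{main}. Numerically, the function $F$ of Lemma \ref{super} ceases to be increasing near $\alpha=0.91$, so that is where the present argument stops. It loses something, because Proposition \ref{harm} would also allow the defects to be placed in response to the past of the walk. We conjecture that, as in Painlev\'e's theorem on bounded analytic functions, every compact set of zero length is removable for Cardy's Formula.
\end{remark}

\end{document}
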